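\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbb{K}}

\title{Differential Calculi on Generalized Weyl Algebras:\\ Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Short proofs are given of Brzezi\'nski's theorems on the three-dimensional first-order differential calculus over a regular generalized Weyl algebra $\A(p;q)$ and on its restriction to the degree-zero subalgebra $\B(p;q)$. The differential is obtained as a commutator with a single form, so its compatibility with the defining relations needs no verification. The density condition on $\A(p;q)$ and the description of the one-forms on $\B(p;q)$ are then deduced from two identities each. The arguments are valid over any field, and a hypothesis of the latter result is weakened.
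\end{abstract}

\section{Introduction}

This note is concerned with the algebras $\A(p;q)$ and $\B(p;q)$ studied by Brzezi\'nski in \cite{Brz:gen,Brz:dif}. They are \emph{generalized Weyl algebras} \cite{Bav} determined by a polynomial $p$ and a non-zero scalar $q$. The first is $\mathbb Z$-graded and the second is its degree-zero part. For $p(z)=1-z$ they describe the quantum group ${\rm SU}_q(2)$ \cite{Wor} and the standard Podle\'s sphere \cite{Pod}.

The main result of \cite{Brz:dif} extends the 3D calculus of Woronowicz to these algebras. Three skew derivations are constructed and assembled into a derivation $d$ of $\A=\A(p;q)$ with values in a bimodule $\Omega$, free of rank three \cite[Theorem~3.1]{Brz:dif}. If $p$ is $q^2$-separable, and $q^2\ne1$ or $\deg p\le1$, then $\Omega=\A d(\A)$, so that $(\Omega,d)$ is a first-order calculus \cite[Theorem~4.2]{Brz:dif}. If moreover $q^4\neq1$ or $\deg p\le 1$, then the induced one-forms on $\B=\B(p;q)$ make up the bimodule $\A_2\oplus\A_{-2}$ \cite[Theorem~5.1]{Brz:dif}. We prove all three statements. The only quoted result used in the proofs is the standard basis of a generalized Weyl algebra.

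In \cite{Brz:dif} the skew derivations are prescribed on generators and tested against the seven defining relations. The more general construction of Almulhem and Brzezi\'nski \cite{AlmBrz}, who also give density criteria for pairs of skew derivations, proceeds in the same way. In Theorem~\ref{thm.d} we instead write $d=[\theta,-]$ in a larger algebra, which makes the Leibniz rule automatic. Next, in Theorem~\ref{thm.A}, density is reduced to the coprimality of two explicit polynomials. This removes the longest identity of the original proof, together with its division into cases. Finally, the proof of \cite[Theorem~5.1]{Brz:dif} reaches six generators of a $\B$-module through eleven identities. In Theorem~\ref{thm.B} we allow coefficients from $\A$, which leaves two generators, and pass to a simple quotient, where two identities suffice.

The use of a commutator has precedents. The closest is Schm\"udgen's representation of the 3D calculus on ${\rm SU}_q(2)$ by commutators with a Hilbert space operator \cite[Theorem~4]{Sch}. Our $\theta$ is an algebraic counterpart of that operator for arbitrary $p$. Calculi built from twisted inner derivations are discussed by Dimakis and M\"uller-Hoissen \cite{DimMul}, and skew derivations that become inner after localization are familiar in ring theory; see, e.g., \cite{Jor}. Testing surjectivity on simple quotients is the usual argument behind Nakayama's lemma. The steps retained from \cite{Brz:dif} are identified after the proofs.

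We work with unital associative algebras over a field $\K$ of arbitrary characteristic.

\section{Preliminaries}

\begin{Definition}
Let $0\neq q\in\K$ and $p(z)=\sum_n a_nz^n\in\K[z]$. Set
\[
c(z):=q\sum_{n\ge1}a_n\big(1+q^2+\dots+q^{2n-2}\big)z^{n-1},\qquad w(z):=p(z)-q^{-1}zc(z).
\]
The polynomial $p$ is \emph{$q^2$-separable} if $p(z)$ and $zc(z)$ are coprime.
\end{Definition}

Thus $c$ is $q$ times the $q^2$-derivative of $p$, and
\begin{equation}\label{c}
p(q^2z)-p(z)=(q-q^{-1})zc(z).
\end{equation}
If $p$ is $q^2$-separable, then $w(0)=p(0)\ne0$. If $\deg p\le1$, then $w$ is constant.

\begin{Definition}
The algebra $\A=\A(p;q)$ has generators $x_\pm$, $z_\pm$ and relations
\begin{equation}\label{rel}
\begin{gathered}
z_+z_-=z_-z_+=:z,\qquad x_+z_\pm=q^{-1}z_\pm x_+,\qquad x_-z_\pm=qz_\pm x_-,\\
x_+x_-=p(z),\qquad x_-x_+=p(q^2z).
\end{gathered}
\end{equation}
It is graded by $|x_\pm|=|z_\pm|=\pm1$, and $\B=\B(p;q):=\A_0$. These algebras are called \emph{regular} if $p$ is $q^2$-separable.
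\end{Definition}

Let $R$ be a commutative ring, $\varphi$ an automorphism of $R$, and $a\in R$. The associated generalized Weyl algebra is generated by $R$ and $x_\pm$, subject to $x_\pm r=\varphi^{\mp1}(r)x_\pm$ for $r\in R$, $x_+x_-=a$ and $x_-x_+=\varphi(a)$. It is a free left $R$-module with the \emph{standard basis} $1$, $x_+^k$, $x_-^k$, $k\ge1$; see \cite{Bav} or \cite[Section~2]{AlmBrz}. The algebra $\A$ corresponds to $R=\K[z_+,z_-]$, $\varphi(z_\pm)=qz_\pm$ and $a=p(z)$.

Put $y_\pm:=z_\mp x_\pm$. The elements $z^m$ and $z^my_\pm^k$, $m\ge0$, $k\ge1$, form a basis of $\B$. This identifies $\B$ with the algebra presented in \cite{Brz:dif} by the generators $x=qy_-$, $y=y_+$ and $z$.

\begin{Lemma}\label{lem}
Let $\A$ be regular and let $e$ be an element of a left $\A$-module. If $e$ is annihilated by $zc(z)$ and by one of $x_+$, $x_-$, then $e=0$.
\end{Lemma}

\begin{proof}
By \eqref{rel}, $p(q^2z)e=0$ or $p(z)e=0$. By \eqref{c}, $p(z)e=0$ in both cases. Since $p(z)$ and $zc(z)$ are coprime, $e=0$.
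\end{proof}

\section{Skew derivations on $\A(p;q)$}

Let $\Omega$ be the free left $\A$-module on $\omega_-$, $\omega_0$, $\omega_+$. We make it a bimodule by $\omega_ia=\sigma_i(a)\omega_i$, where the automorphisms $\sigma_i$ act on homogeneous elements as
\[
\sigma_\pm(a)=q^{|a|}a,\qquad \sigma_0(a)=q^{2|a|}a.
\]
We grade $\Omega$ by $|\omega_0|=0$, $|\omega_\pm|=\pm2$, and write $H:=\A\omega_-\oplus\A\omega_+$. A linear map $d\colon\A\to\Omega$, $d(a)=\sum_i\partial_i(a)\omega_i$, is a derivation precisely when its components are \emph{skew derivations}, that is, $\partial_i(ab)=\partial_i(a)\sigma_i(b)+a\partial_i(b)$.

\begin{Theorem}\label{thm.d}
For all $p$ and $q$, there is a unique derivation $d\colon\A\to\Omega$ such that
\begin{equation}\label{d}
d(x_\pm)=\kappa_\pm x_\pm\omega_0+c(z)z_\mp\omega_\pm,\qquad
d(z_\pm)=\kappa_\pm z_\pm\omega_0+x_\mp\omega_\pm,
\end{equation}
where $\kappa_+=1$ and $\kappa_-=-q^{-2}$. It preserves degrees, and $d(\B)\subseteq H$.
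\end{Theorem}

\begin{proof}
Uniqueness is clear. For the rest we may take $q$ to be an indeterminate and define $\A$ and $\Omega$ over $\K[q,q^{-1}]$, since a $\K[q,q^{-1}]$-linear derivation descends to every specialization of $q$. By the standard basis, $\A$ embeds in the graded algebra $\widehat\A$ given by the same relations over $R=\K(q)[z_+^{\pm1},z_-^{\pm1}]$. Hence $\Omega$ embeds in the corresponding bimodule $\widehat\Omega$. In $\widehat\Omega$ set
\[
\theta_\pm:=x_\mp z_\pm^{-1}\omega_\pm,\qquad
\theta:=\frac{q^{-1}\omega_0+\theta_+-\theta_-}{q-q^{-1}},
\]
and consider the inner derivation $d(a):=[\theta,a]=\theta a-a\theta$.

The forms $z_\pm^{-1}\omega_\pm$ commute with $x_+$ and $x_-$. Thus, for homogeneous $a$ and $\varepsilon=\pm1$,
\begin{gather*}
[\omega_0,a]=\big(q^{2|a|}-1\big)a\omega_0,\\
[\theta_\pm,x_\varepsilon]=[x_\mp,x_\varepsilon]z_\pm^{-1}\omega_\pm,\qquad
[\theta_\pm,z_\varepsilon]=\big(q^{\varepsilon}-q^{\mp1}\big)x_\mp z_\varepsilon z_\pm^{-1}\omega_\pm .
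\end{gather*}
The last two commutators vanish for $\varepsilon=\mp1$. Since $[x_-,x_+]=(q-q^{-1})zc(z)$ by \eqref{c}, these formulae give \eqref{d}. So $d$ maps the generators of $\A$, and hence all of $\A$, into $\Omega$. It preserves degrees because $|\theta|=0$, and $d(\B)\subseteq H$ because $\omega_0$ commutes with $\B$.
\end{proof}

\begin{Remark}
The skew derivations of \cite[Theorem~3.1]{Brz:dif} are the multiples $\alpha_i\partial_i$, $\alpha_i\in\K$, of the components of $d$. The other assertions of that theorem follow at once. As $\partial_0$ and $\partial_\pm$ have degrees $0$ and $\mp2$, we have $\sigma_0^{-1}\partial_0\sigma_0=\partial_0$ and $\sigma_\pm^{-1}\partial_\pm\sigma_\pm=q^{\pm2}\partial_\pm$. On $\B$, which the $\sigma_i$ fix, $\partial_0$ vanishes and $\partial_\pm$ are ordinary derivations with values in $\A_{\mp2}$.

For the calculi, the $\alpha_i$ are assumed in \cite{Brz:dif} to be non-zero. They can then be absorbed into the $\omega_i$, so no generality is lost below by taking $\alpha_i=1$.
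\end{Remark}

\section{Differential calculus on $\A(p;q)$}

The pair $(\Omega,d)$ is called a \emph{first-order differential calculus} if it satisfies the \emph{density condition} $\Omega=\A d(\A)$. Since $d(a)b=d(ab)-ad(b)$, the space $\A d(\A)$ is always a sub-bimodule of $\Omega$.

\begin{Theorem}\label{thm.A}
Let $\A$ be regular. If $q^2\ne1$ or $w$ is constant (in particular, if $\deg p\le1$), then $(\Omega,d)$ is a first-order differential calculus on $\A$.
\end{Theorem}

\begin{proof}
Write $\eta=z_-x_-\omega_+$. By \eqref{d}, the bimodule $\A d(\A)$ contains
\begin{gather*}
z_-d(z_+)=z\omega_0+\eta,\qquad d(z_+)z_-=q^{-2}z\omega_0+\eta,\\
x_-d(x_+)=p(q^2z)\omega_0+qc(q^2z)\eta.
\end{gather*}
Eliminating $\eta$ by means of the first form, we find that
\begin{equation}\label{two.A}
(1-q^{-2})z\,\omega_0=0,\qquad w(q^2z)\,\omega_0=0
\end{equation}
in the quotient $\Omega/\A d(\A)$. As $w(0)\neq0$, the hypothesis says that these two coefficients generate the unit ideal of $\K[z]$. So $\omega_0=0$ in the quotient. There \eqref{d} now reads $c(z)z_\mp\omega_\pm=x_\mp\omega_\pm=0$, and Lemma~\ref{lem} gives $\omega_\pm=0$.
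\end{proof}

The first identity in \eqref{two.A} and the passage from $\omega_0$ to $\omega_\pm$ are as in \cite{Brz:dif}. The second identity appears there only for $\deg p\le1$. Its validity for every $p$ is what shortens the argument.

\begin{Remark}
For regular $\A$ the hypothesis of Theorem~\ref{thm.A} is also necessary. If $q^2=1$, then $z$ is central, and $\omega_0\mapsto-qp(z)$, $\omega_\pm\mapsto\pm z_\pm x_\pm$ defines a bimodule map $\Omega\to\A$. It sends $d(z_\pm)$ to $0$ and $d(x_\pm)$ to $\mp qw(z)x_\pm$. Density therefore implies $p(z)\in w(z)\A$, so $w$ divides $p$ by the standard basis. Then $w$ also divides $zc=q(p-w)$, and hence is constant.
\end{Remark}

\section{Differential calculus on $\B(p;q)$}

The derivation $d$ induces a calculus on $\B$ with one-forms $\bar\Omega:=\B d(\B)\B=\B d(\B)$.

\begin{Theorem}\label{thm.B}
Let $\A$ be regular. If $q^4\ne1$ or $w$ is constant (in particular, if $\deg p\le1$), then $\A d(\B)=H$ and
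\[
\bar\Omega=\A_2\,\omega_-\oplus\A_{-2}\,\omega_+\cong\A_2\oplus\A_{-2}
\]
as $\B$-bimodules.
\end{Theorem}

\begin{proof}
Set $L:=\A d(\B)\subseteq H$. The degree-zero parts of $L$ and $H$ are $\bar\Omega$ and $\A_2\omega_-\oplus\A_{-2}\omega_+$, respectively, and $\omega_\pm$ commute with $\B$. It is therefore enough to show that $L=H$.

By \eqref{d} and the Leibniz rule, $L$ contains
\begin{equation}\label{dB}
d(z)=z_+x_+\omega_-+z_-x_-\omega_+,\qquad
d(y_\pm)=q^{\pm1}x_\pm^2\omega_\mp+z_\mp^2c(z)\omega_\pm ,
\end{equation}
as well as $d(z)z=d(z^2)-zd(z)$. Eliminating $\omega_-$ gives two further elements of $L$:
\begin{subequations}\label{two.B}
\begin{align}
q^2d(z)z-zd(z)&=(q^4-1)zz_-x_-\omega_+,\label{comm}\\
q^2x_+d(z)-z_+d(y_+)&=z_-\big(qp(z)-zc(z)\big)\omega_+=qz_-w(z)\omega_+.\label{det}
\end{align}
\end{subequations}

Suppose that $L\ne H$. The finitely generated left $\A$-module $H/L$ then has a simple quotient $S$. It is generated by the images $e_\pm$ of $\omega_\pm$, and the forms \eqref{dB} and \eqref{two.B} vanish in it. Since $z_\pm\A=\A z_\pm$, the kernel of $z_\pm$ on $S$ is a submodule. Hence each of $z_+$, $z_-$ acts on $S$ either as zero or injectively.

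If $z_+S=0$, then $zS=0$, so $x_+$ and $x_-$ act injectively by Lemma~\ref{lem}. The vanishing of $d(y_-)$ gives $e_+=0$, and that of $d(y_+)$ then gives $e_-=0$, which is impossible. The same argument with the signs exchanged excludes $z_-S=0$.

Thus $z_+$ and $z_-$ can be cancelled in $S$. We obtain $x_-e_+=0$, from \eqref{comm} if $q^4\neq1$, and from \eqref{det} if $w$ is the constant $p(0)\neq0$. The vanishing of $d(z)$ now gives $x_+e_-=0$, and that of $d(y_\pm)$ gives $c(z)e_\pm=0$. By Lemma~\ref{lem}, $e_+=e_-=0$, a contradiction.
\end{proof}

Formulae \eqref{dB} and \eqref{comm} also occur in the proof given in \cite{Brz:dif}.

\begin{Remark}
In characteristic zero, $q^2=-1$ gives $w(z)=\frac12\big(p(z)+p(-z)\big)$. For such $q$, Theorem~\ref{thm.B} applies to every $q^2$-separable polynomial with constant even part. An example is $p(z)=1+z^3$, which is not covered by \cite[Theorem~5.1]{Brz:dif}.
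\end{Remark}

\section{Outlook}

The integrals and Dirac operators of \cite{Brz:dif} are built on the calculi treated here, and we have not revisited them. That paper also asks for an extension of $(\Omega,d)$ to higher forms with a volume three-form. The formula $d=[\theta,-]$ suggests constructing such an extension first over the algebra with $z_\pm$ inverted, where the derivation is inner for $q^2\ne1$, and then determining for which $p$ it restricts to $\A(p;q)$. We leave this question open.

\end{document}
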